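\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Tiling with unions of intervals in almost linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Metrebian showed that an interval with its middle point removed tiles $\Z^4$, and Cambie showed that an interval with any one point removed tiles $\Z^3$. Cambie asked whether the dimension needed for a finite subset of $\Z$ can be bounded in terms of its number of gaps, and noted that $g$ gaps can force the dimension to be at least $g/2+1$. We show that dimension $O(g\log g)$ is always enough, whatever the lengths and positions of the gaps. Thus the linear lower bound is correct up to a logarithmic factor.
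\end{abstract}

\section{Introduction}

By a \emph{tile} we mean a non-empty finite set $T\subset\Z$, and $T$ \emph{tiles} $\Z^d$ if $\Z^d$ is a disjoint union of isometric copies of $T$. A tile is a union of maximal intervals, and the spaces between consecutive intervals are its \emph{gaps}. For example, \texttt{XXX.XXX} has one gap and \texttt{XX...X.XXXX} has two.

Gruslys, Leader and Tan \cite{glt} proved Chalcraft's conjecture that every tile (indeed, every non-empty finite subset of $\Z^n$) tiles $\Z^d$ for some $d$. Their dimension grows with the length of the tile, even for an interval with only its middle point removed. Metrebian \cite{met} showed that all of these punctured intervals tile $\Z^4$, and that many of them tile $\Z^3$. Cambie \cite{cam} proved that $\Z^3$ suffices for an interval with any one point removed, and sketched the same result for a single gap of length 2. He then asked the following:

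\begin{question}[Cambie \cite{cam}]
Let $d(g)$ be the least $d$ such that every tile with $g$ gaps tiles $\Z^d$. Is $d(g)$ finite?
\end{question}

We will show that $d(g)$ is finite and, moreover, almost linear in $g$:

\begin{thm}\label{main}
There is an absolute constant $C$ such that every tile with $g\geq1$ gaps tiles $\Z^d$ for some $d\leq C(g+1)\log(g+1)$.
\end{thm}

This is close to best possible. Take two intervals of length $k$ with $g-1$ single points between them, all the gaps having length $k-1$. Two copies of this tile on one line cannot interlock, so the copies in each direction have density at most $(2k+g-1)/(kg+2k-1)$. Letting $k\to\infty$ gives $d(g)\geq g/2+1$. This bound is from \cite{cam}, and extends an example in \cite{glt}. Hence $d(g)=g^{1+o(1)}$. We have not been able to remove the logarithm from Theorem \ref{main}. Since a tile has fewer gaps than points, the theorem also contains the conjecture of \cite{glt} that the dimension can be bounded in terms of $|T|$.

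The proof goes through signed tilings, in which copies of $T$ may overlap and may be subtracted. We first show that a signed tiling that uses few copies on each stretch of each line can be turned into a true tiling. We then show how to reduce the number of copies. The main work, in Sections \ref{local} and \ref{scales}, is to construct a signed tiling in dimension $O(g)$ whose complexity does not depend on the lengths of the intervals or gaps.

Finally, some words on the origin of the methods. Signed tilings are classical (see Conway and Lagarias \cite{cl}). Passing from an integer solution to a partition of a product space is the theme of \cite{glt} and of Gruslys, Leader and Tomon \cite{glto}. Our way of doing this uses absorbers, an idea of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs} that was combined with integer solutions by Keevash \cite{kee}. Section \ref{scales} adapts the orthogonal marker construction of Gao and Jackson \cite{gj} (see also \cite{cjmst}), using partitions into balls of varying radius as in C\u{a}linescu, Karloff and Rabani \cite{ckr}.

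\section{Preliminaries and signed tilings}

From now on $T$ is fixed, with $t$ points and $r=g+1\geq2$ intervals. Implied constants never depend on $T$. Put $m=2r$, and translate $T$ so that
\[T=\bigcup_{i=1}^r\{e_{2i-1},\ldots,e_{2i}-1\},\qquad 0=e_1<e_2<\cdots<e_m.\]
Let $E=\{e_1,\ldots,e_m\}$. We call a subset of $\Z^k$ \emph{tileable} if it is a disjoint union of translates of $T$, each lying along some coordinate direction. The product of a tileable set with any set is tileable.

For $f:\Z\to\Z$, define
\[Df(x)=\sum_{i=1}^m(-1)^{i-1}f(x-e_i).\]
The \emph{jump} of $f$ at $z$ is $f(z)-f(z-1)$. By telescoping,
\begin{equation}\label{tele}
Df=\sum_{z\in\Z}\big(f(z)-f(z-1)\big)1_{T+z}.
\end{equation}
So the jumps of $f$ describe a collection of translates of $T$ with integer multiplicities, and $Df$ counts how often each point is covered. A \emph{window} is a set of $t$ consecutive points. The \emph{load} of $f$ is the supremum, over all windows, of the sum of the absolute values of the jumps in the window.

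For a function of several variables, let $D_j$ denote $D$ applied in the $j$th variable. A \emph{signed tiling} of $\Z^k$ is a sequence of functions $f_1,\ldots,f_k:\Z^k\to\Z$ such that
\[D_1f_1+\cdots+D_kf_k=1.\]
The jumps and load of $f_j$ are always measured along lines in direction $j$, and the load of the signed tiling is the supremum of these loads. The heart of the paper is the following result, in which the sizes of the jumps are not controlled.

\begin{thm}\label{fewjumps}
There is a signed tiling of $\Z^{18r+11}$ with at most $r^{O(r)}$ non-zero jumps in each window.
\end{thm}

Before proving it, we will show that it implies Theorem \ref{main}. For this it helps to view $T$ at a resolution at which it has only about $r$ points. Let $w=\lceil t/4r\rceil$, and call the intervals $\{iw,\ldots,iw+w-1\}$ \emph{cells}. Then $T$ meets at most $t/w+2r\leq6r$ cells. At most $2r(w-1)<t/2$ of its points lie in cells that it does not contain, and $w\leq5t/4r$, so $T$ contains at least $2r/5$ cells.

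We use the Lov\'asz Local Lemma \cite{as} in the following form. Suppose that each of countably many events is determined by finitely many independent finite-valued variables, has probability at most $p$, and shares variables with at most $\Delta$ other events. If $3p(\Delta+1)\leq1$, then some outcome avoids all of the events. (The infinite case follows from the finite case by compactness.)

\begin{lemma}\label{random}
\begin{enumerate}
\item[(a)] There are tileable sets $U_1,\ldots,U_s\subset\Z$, with $s=O(r\log r)$, such that every integer lies in at least $s/720r$ of them.
\item[(b)] There are functions $h_1,\ldots,h_{s'}:\Z\to\Z$ of load at most $5r$, with $s'=r^{O(1)}$, such that $\sum_a|1-Dh_a(y)|\leq(1-c)s'$ for all $y$, where $c=1/1800$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark each translate $T+iw$ independently with probability $p$.

For (a), take $p=1/72r^2$, and keep a marked translate if no other marked translate meets a cell that it meets. Each translate has at most $36r^2$ such rivals, so it is kept with probability at least $p/2$. The union of the kept translates is tileable, and contains a given cell with probability at least $(2r/5)(p/2)=1/360r$. Repeat this $s$ times independently. By Chernoff's inequality, a given cell is contained in a kept translate fewer than $s/720r$ times with probability at most $\exp(-s/2880r)$. Each of these events shares variables with $r^{O(1)}$ others, so the Local Lemma applies for some $s=O(r\log r)$.

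For (b), take $p=1/180r$, and let $h$ have jump 1 at $iw$ when $T+iw$ is marked, and no other jumps. Its load is at most $4r+1$. Given a cell, let $X$ be the number of marked translates containing it and $Y$ the number meeting it. On this cell $X\leq Dh\leq Y$, and so $|1-Dh|\leq1-X+Y(Y-1)$. The right-hand side is $O(r^2)$, and its mean is at most $1-2rp/5+36r^2p^2=1-2c$. Take $s'$ independent copies, and apply Hoeffding's inequality and the Local Lemma.
\end{proof}

\section{From signed tilings to tilings}

\begin{thm}\label{absorb}
Suppose that $\Z^k$ has a signed tiling of load at most $K$, where $k,K\leq r^{C}$. Then $\Z^d$ is tileable for some $d=2k+O(r\log r)$, the implied constant depending only on $C$.
\end{thm}

We will cover a space by two tileable sets whose intersection is also tileable. The next lemma, which plays the same part as the three-set lemmas of \cite{met,cam}, says that this is enough.

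\begin{lemma}\label{three}
If $\Z^d$ is partitioned into sets $A$, $B$, $W$ such that $W$, $A\cup W$ and $B\cup W$ are tileable, then $\Z^{2d}$ is tileable.
\end{lemma}

\begin{proof}
The five sets $(A\cup W)\times A$, $B\times(A\cup W)$, $(B\cup W)\times B$, $A\times(B\cup W)$ and $W\times W$ are tileable and partition $\Z^{2d}$.
\end{proof}

The first of the two sets will cover almost everything. It comes from the following family.

\begin{lemma}\label{sparse}
For every $M\geq2$ there are $M$ tileable subsets of $\Z^{k_1}$, where $k_1=O(r\log M)$, such that each point is missed by fewer than $s$ of them. Here $s$ is as in Lemma \ref{random}.
\end{lemma}

\begin{proof}
Start with $M$ empty subsets of $\Z^0$, and add one coordinate at a time. Given tileable sets $\Pi_1,\ldots,\Pi_M\subset\Z^l$, begin by replacing each $\Pi_i$ with $\Pi_i\times\Z$. For each $x\in\Z^l$, list the indices $i$ for which $x$ was missed by $\Pi_i$, and add $\{x\}\times U_a$ to the $a$th set on the list, reading $a$ modulo $s$ in $U_a$. If the list at $x$ has length $n\geq s$, then the list at every point $(x,y)$ is shorter by at least $\lfloor n/s\rfloor s/720r\geq n/1440r$. Lists never get longer, so $O(r\log M)$ steps suffice.
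\end{proof}

The second set will be a union of small absorbers, whose flexibility comes from a fact about dominoes.

\begin{lemma}\label{grid}
Let $S$ be a set of vertices in the top row of a grid graph of even height at least $|S|$, with equally many in odd and in even columns. Then the grid with $S$ removed has a perfect matching.
\end{lemma}

\begin{proof}
If $S$ is empty, use vertical edges. Otherwise $S$ has consecutive members in columns $x<x'$ of opposite parity. Match horizontally the vertices of row 1 strictly between these columns, and the vertices of row 2 in columns $x,\ldots,x'$. In the other columns meeting $S$, match rows 2 and 3. In all remaining columns, match rows 1 and 2. We are left with the same problem, with the height and $|S|$ both reduced by 2.
\end{proof}

We can now prove Theorem \ref{absorb}. Write $Y=\Z^k$. The set $T-T$ is covered by $2r^2$ windows, so each copy of $T$ in the signed tiling meets at most $2r^2K$ parallel copies, counted with multiplicity. Colouring the copies greedily, separately for each direction and sign, we obtain tileable sets $P_i,N_i\subset Y$ with
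\begin{equation}\label{PN}
\sum_{i=1}^L(1_{P_i}-1_{N_i})=1,\qquad L=r^{O(1)}.
\end{equation}

Call two finite sets adjacent if they differ in one element. The sets $\emptyset$, $\{1\}$, $\{1,2\}$, $\{2\}$, $\{2,3\}$, \ldots, $\{r\}$ form a path with $2r$ vertices. The product of two paths that start at $\emptyset$ and use disjoint ground sets is a grid with $\emptyset$ as a corner, and it has a Hamiltonian path starting there. So $j$ copies of our path give a path with $(2r)^j$ vertices, and $2j$ copies give a square grid of this side. Choose a constant $j$ with $(2r)^j\geq4L+2$. Then every set $J$ of size $2jr$ has a family $\mathcal{I}$ of subsets, each of size at most $4j$, forming a grid of width $2L+1$ and height $4L+2$, whose top row $I_1,\ldots,I_{2L+1}$ starts with $I_1=\emptyset$.

Let $V=\Z^b$, where $b=2jr+s$, and divide $V$ into \emph{cubes} $B=B_1\times\cdots\times B_b$, where the $B_l$ are cells. Fix a cell contained in $T$, and let $T_l$ be the translate of $T$ in which this cell has moved to $B_l$. Given a set $J$ of $2jr$ coordinates, put
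\[B_I=\prod_{l\in I}(T_l\setminus B_l)\times\prod_{l\notin I}B_l\quad(I\in\mathcal{I}),\qquad A=\bigcup_{I\in\mathcal{I}}B_I.\]
We call $A$ the \emph{absorber} of $B$ in the directions $J$. The sets $B_I$ are disjoint, $B_\emptyset=B$, and $B_I\cup B_{I'}$ is tileable whenever $I$ and $I'$ are adjacent. Hence $A$ is tileable.

Moreover, $(A\setminus B)\times Y$ is tileable. Indeed, first remove the tileable sets $B_{I_{2i}}\times P_i$ and $B_{I_{2i+1}}\times N_i$ for $1\leq i\leq L$. By \eqref{PN}, in each slice $V\times\{y\}$ the missing vertices of the grid, including $I_1$, lie equally often in odd and in even columns. Lemma \ref{grid} tiles the rest of the slice.

Call two distinct cubes $B$, $B'$ \emph{close} if they differ in at most $8j$ coordinates and $T_l\cap T'_l\neq\emptyset$ for all $l$. Distinct cubes that are not close have disjoint absorbers, whichever directions are used. Each cube is close to at most $(36r^2b+1)^{8j}$ others. We can therefore colour the cubes with $M=r^{O(1)}$ colours so that any two cubes close to the same cube have different colours.

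Take $\Pi_1,\ldots,\Pi_M\subset X=\Z^{k_1}$ from Lemma \ref{sparse}, and let $\Pi\subset X\times V$ be the union of the sets $\Pi_i\times B$, where $B$ is a cube and $i$ is its colour. Then $\Pi$ is tileable. For fixed $x\in X$, call $B$ a \emph{hole} if $\{x\}\times B$ is missed by $\Pi$. Each hole is close to fewer than $s$ holes. For each close pair of holes, choose a coordinate in which they differ, and forbid it for both. Every hole has at least $2jr$ coordinates left, and we give it an absorber in these directions. The absorbers of close holes are then disjoint too, because they lie in different cells in the forbidden coordinate.

Let $\Pi'$ be the union of the sets $\{x\}\times A$ over all $x$ and all these absorbers. Then $\Pi'$ is tileable, $\Pi\cup\Pi'=X\times V$, and $\Pi\cap\Pi'$ is the disjoint union of the sets $\{x\}\times(A\setminus B)$. So $(\Pi\cap\Pi')\times Y$ is tileable, and Lemma \ref{three} applies to $X\times V\times Y$. This gives $d=2(k_1+b+k)$, and proves Theorem \ref{absorb}.

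\section{Reducing the load}

To get from Theorem \ref{fewjumps} to Theorem \ref{absorb}, we must first bound the sizes of the jumps. We do this by working modulo $r!$.

\begin{lemma}\label{newton}
There are functions $H_1,\ldots,H_r:\Z^r\to\Z$ of load $r^{O(r)}$ with $\sum_lD_lH_l=r!$.
\end{lemma}

\begin{proof}
Let $p_l=X_1^l+\cdots+X_r^l$. Newton's identities give
\[r!\,X_1\cdots X_r=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\prod_{\gamma\text{ a cycle of }\pi}p_{|\gamma|}.\]
Substitute $X_i=z^{e_{2i-1}}$, then $X_i=z^{e_{2i}}$, and subtract, changing one factor of each product at a time. With $u=\sum_ie_{2i-1}$ we get
\[r!\,(z^u-z^{u+t})=\sum_{l=1}^rA_l(z)\sum_{i=1}^m(-1)^{i-1}z^{le_i},\]
where the $A_l$ are integer polynomials whose coefficients have absolute values summing to at most $r!\,r^r$. Let $z$ act on functions by $(zf)(x)=f(x-1)$, and apply both sides to $\phi(x)=\lfloor x/t\rfloor$. The left-hand side gives the constant $r!$. So we may take $H_l(y)=(A_l\phi)(y_1+2y_2+\cdots+ry_r)$.
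\end{proof}

Once the load is bounded, each new coordinate reduces it by a constant factor.

\begin{lemma}\label{contract}
If $\Z^k$ has a signed tiling of load at most $K$, then $\Z^{k+1}$ has one of load at most $\max\{(1-c)K+2s',\,5rs'(1+km)\}$, where $c$ and $s'$ are as in Lemma \ref{random}.
\end{lemma}

\begin{proof}
On each line in direction $j$, write $f_j=f_j^+-f_j^-$, where $f_j^+$ and $f_j^-$ are non-decreasing integer functions carrying the positive and the negative jumps of $f_j$ respectively. For $1\leq a\leq s'$ let
\[f_{j,a}=\Big\lfloor\frac{f_j^++a}{s'}\Big\rfloor-\Big\lfloor\frac{f_j^-+a}{s'}\Big\rfloor.\]
Then $\sum_af_{j,a}=f_j$, and $f_{j,a}$ has load at most $K/s'+2$. Also $|f_{j,a}-f_j/s'|<1$, so $G_a=\sum_jD_jf_{j,a}$ satisfies $|G_a|\leq1+km$. The functions
\[f'_j(x,y)=\sum_af_{j,a}(x)\big(1-Dh_a(y)\big)\quad(j\leq k),\qquad f'_{k+1}(x,y)=\sum_aG_a(x)h_a(y)\]
satisfy $\sum_jD_jf'_j=\sum_aG_a=1$, and Lemma \ref{random}(b) bounds their loads.
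\end{proof}

We now deduce Theorem \ref{main}. Let $f_1,\ldots,f_k$ be given by Theorem \ref{fewjumps}, and let $\bar f_j\in\{0,\ldots,r!-1\}$ be the residue of $f_j$ modulo $r!$. Then $1-\sum_jD_j\bar f_j=r!\,G$ for an integer function $G$ with $|G|\leq km$. The functions $\bar f_j(x)$ and $G(x)H_l(y)$ form a signed tiling of $\Z^{k+r}$ of load $r^{O(r)}$. Applying Lemma \ref{contract} $O(r\log r)$ times gives a signed tiling of load $r^{O(1)}$ in dimension $O(r\log r)$, and Theorem \ref{absorb} finishes the proof.

\section{Local solutions}\label{local}

It remains to prove Theorem \ref{fewjumps}. From here on we rescale by $1/t$. Thus $e_i\in\frac1t\Z$, the intervals $[e_{2i-1},e_{2i})$ have total length 1, and windows have length 1. We will construct integer-valued functions of real variables, and restrict them to the lattice at the end. A function with at most $J$ discontinuities in each closed unit interval has at most $2J$ non-zero jumps in each window. We write $e=(e_1,\ldots,e_m)$, $\|x\|$ for the distance from $x$ to $\Z$, and $|v|$ for the maximum norm.

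The equation $D\alpha=1$ can always be solved in one variable, but the solution may jump at every lattice point. We can use far fewer jumps if we allow a small set of errors.

\begin{lemma}\label{charts}
For each integer $Q\geq32$ there are a positive integer $q\leq rQ^m$, with $\|qe_i\|\leq1/Q$ for all $i$, and functions $\alpha_0,\alpha_1:\R\to\Z$, each with discontinuities at least $1/q$ apart, such that
\[D\alpha_0(x)=1\ \text{ if }\|qx\|>\tfrac1Q,\qquad D\alpha_1(x)=1\ \text{ if }\|qx\|<\tfrac12-\tfrac1Q.\]
There is also $\alpha_*:\R\to\Z$, with discontinuities at least $1/t$ apart, such that $D\alpha_*=1$ everywhere.
\end{lemma}

\begin{proof}
Dirichlet's theorem, applied to the numbers $re_i$, gives $q$ as a multiple of $r$. Let $e'_i$ be the integer nearest to $qe_i$. The intervals $[e'_{2i-1},e'_{2i})$ are disjoint, and one of them is non-empty since $q\geq r$, so they define a tile $T'$. The recurrence $\sum_{y\in T'}a(x-y)=1$ can be solved in integers in both directions. By \eqref{tele}, some $\alpha:\Z\to\Z$ satisfies $\sum_i(-1)^{i-1}\alpha(x-e'_i)=1$ for all $x$. If $\|u\|>1/Q$ then $\lfloor u-qe_i\rfloor=\lfloor u\rfloor-e'_i$, so we may take $\alpha_0(x)=\alpha(\lfloor qx\rfloor)$ and $\alpha_1(x)=\alpha(\lfloor qx+\frac12\rfloor)$. For $\alpha_*$, take $q=t$, so that no rounding occurs.
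\end{proof}

Using one such solution in each of $n$ coordinates leaves an error which is a product of $n$ thin sets. We would like to replace the solutions by finer and finer ones, one coordinate at a time, until the error disappears. The corrections have few jumps on average, but these are concentrated on a small set of lines. To spread them out, we will let the place at which we switch between $\alpha_0$ and $\alpha_1$ depend on all of the coordinates.

For $x\in\R^n$, let $C(x)=x-E^n$; note that $x\in C(x)$. A \emph{selector} for coordinate $l$ is a map $\sigma$ from $\R^n$ to a finite set of functions $\R\to\Z$, with the following property: whenever $x',x''\in C(x)$ for some $x$, the function $\alpha=\sigma(x')$ satisfies $D\alpha(x''_l)=1$.

The constant map with value $\alpha_*$ is a selector. Also, given $Q\geq32$ and any $\lambda:\R^n\to[\frac18,\frac38]$, we get a selector by choosing $\alpha_1$ where $\|qx_l\|\leq\lambda(x)$ and $\alpha_0$ elsewhere, because $\|qx'_l\|$ and $\|qx''_l\|$ differ by at most $2/Q$. We say that this selector has \emph{precision} $Q$ and \emph{threshold} $\lambda$.

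\begin{lemma}\label{bracket}
To each sequence $\sigma=(\sigma_1,\ldots,\sigma_n)$ of selectors, one for each coordinate, we can assign a function $Z_\sigma:\R^n\to\Z$ so that the following hold.
\begin{enumerate}
\item[(a)] $Z_\sigma(x)=0$ if some $\sigma_l$ is constant on $C(x)$.
\item[(b)] If each $\sigma_l$ depends only on $x_l$, then $Z_\sigma(x)=\prod_l(1-D\theta_l(x_l))$, where $\theta_l(y)=\sigma_l(y)(y)$.
\item[(c)] If $\sigma$ and $\sigma'$ differ only in the $k$th entry, then $Z_\sigma-Z_{\sigma'}=\sum_jD_jW_j$ for some $W_j:\R^n\to\Z$. Here $W_j(x)=0$ if some $\sigma_l$ with $l\neq k$ is constant on $C(x)$. Moreover, $W_j(x)$ is a fixed function of the values of the selectors on $C(x)$ and, for each $l$, the values on $x_l-E$ of the functions in the ranges of $\sigma_l$ and $\sigma'_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Koszul complex of the commuting operators $D_j$. Its elements are formal sums $\sum_If_I\xi_I$, over $I\subset[n]$, with $f_I:\R^n\to\Z$, and
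\[\partial(f\xi_I)=\sum_{j\in I}(-1)^{|\{i\in I:\,i<j\}|}(D_jf)\,\xi_{I\setminus\{j\}}.\]
We have $\partial^2=0$, and we identify $f\xi_\emptyset$ with $f$. A function $\eta:\R^n\to\Z$ acts by multiplication, and we put $\delta_\eta=\partial\eta-\eta\partial$. Then $\partial\delta_\eta=-\delta_\eta\partial$. Also $\delta_\eta$ is linear in $\eta$, and vanishes when $\eta$ is constant.

Each application of $\partial$ shifts in some direction $j$ and deletes $j$ from $I$, so no direction is used twice. This gives the following locality property. If we apply a sequence of multiplications and operators $\partial$ to $f\xi_I$, the result at $x$ depends only on the values of $f$ and of the multipliers on $C(x)$. In particular, it vanishes at $x$ if the sequence involves a factor $\delta_\eta$ with $\eta$ constant on $C(x)$.

Let $a=(a_1,\ldots,a_n)$ run over all sequences in which $a_l$ is in the range of $\sigma_l$ or $\sigma'_l$. Put $\omega_a=a_1(x_1)\cdots a_n(x_n)\,\xi_{[n]}$, write $\delta_l$ for $\delta_\eta$ with $\eta$ the indicator function of $\{\sigma_l=a_l\}$, and define
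\[Z_\sigma=\pm\sum_a\delta_1\cdots\delta_n\,\omega_a,\]
with a sign depending only on $n$. Locality gives (a). In case (b), $\delta_l$ acts only in direction $l$, so the sum factorises. Its $l$th factor is
\[\sum_{a_l}\Big(D(1_{\sigma_l=a_l}a_l)-1_{\sigma_l=a_l}Da_l\Big)=D\theta_l-1,\]
and we choose the sign to make (b) hold.

For (c), let $\eta=1_{\sigma_k=a_k}-1_{\sigma'_k=a_k}$ and
\[W=\sum_a\delta_1\cdots\delta_{k-1}\,\eta\,\delta_{k+1}\cdots\delta_n\,\omega_a=\sum_jW_j\xi_{\{j\}}.\]
By locality, the $W_j$ have the stated vanishing and dependence. Moving $\partial$ to the right gives
\[\partial W=\pm(Z_\sigma-Z_{\sigma'})\pm\sum_a\delta_1\cdots\delta_{k-1}\,\eta\,\delta_{k+1}\cdots\delta_n\,\partial\omega_a,\]
so it is enough to show that the last sum vanishes at each $x$. The $l$th term of $\partial\omega_a$ is $\pm Da_l(x_l)\prod_{i\neq l}a_i(x_i)\,\xi_{[n]\setminus\{l\}}$. If $a_l$ is not chosen by $\sigma_l$ or $\sigma'_l$ anywhere on $C(x)$, then this term contributes nothing at $x$, whatever we put in place of $Da_l$. Otherwise the factor $Da_l$ equals 1 throughout $C(x)$, by the definition of a selector. So in both cases we may replace $Da_l$ by 1. Summing over $a_l$ now gives zero, since $\sum_{a_l}\delta_l=0$ for $l\neq k$, and $\sum_{a_k}\eta=0$.
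\end{proof}

Thus a correction lives only where almost all of the selectors switch at once. We will choose thresholds that make this rare on every line. They must change slowly under shifts by the $e_i$, and yet together they must almost determine a point of $\R/\Z$.

\begin{lemma}\label{hash}
Let $p\geq2$ and $A\geq m+1$ be integers, and let $N=p^m$ and $\varepsilon=1/(2Ap)$. There are $3m+2$ functions of the form $\varphi(x)=a\|\gamma x\|$, with $0\leq a\leq1$, $\gamma\in\Z$ and $|\gamma|\leq N$, such that:
\begin{enumerate}
\item[(a)] each satisfies $|\varphi(x+e_i)-\varphi(x)|\leq\varepsilon$ for all $x$ and $i$;
\item[(b)] any subset of $\R/\Z$ on which each of them has oscillation at most $A\varepsilon$ can be covered by $(O(A))^{m+1}$ arcs of length $1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\{(\gamma,\gamma e-k):\gamma\in\Z,\ k\in\Z^m\}$ has determinant 1, and it has a basis in the box $[-N,N]\times[-1,1]^m$. So the successive minima of this box are at most 1, and by Minkowski's second theorem \cite{cas} their product is at most $1/N$. Increasing them if necessary, we find $\mu_0,\ldots,\mu_m\leq1$ with product $1/N$, and linearly independent lattice vectors $(\gamma_i,\gamma_ie-k_i)$ with $|\gamma_i|\leq\mu_iN$ and $|\gamma_ie-k_i|\leq\mu_i$.

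Let $J_i$ be the least $j\geq0$ with $p^j\mu_i\geq\varepsilon$. Our functions are
\[\min\{1,\varepsilon/(p^j\mu_i)\}\,\|p^j\gamma_ix\|\qquad(0\leq i\leq m,\ 0\leq j\leq J_i).\]
There are at most $\sum_i(2+\log_p(1/\mu_i))=3m+2$ of them, and we make up the number with zeros. They satisfy (a), and $|p^j\gamma_i|\leq N$ because $p^j\mu_i\leq1$.

Given a set as in (b), split it into at most $2^{3m+2}$ parts, according to which half of the circle contains each $p^j\gamma_ix$. Let $x$ and $x_0$ lie in the same part, and put $y=\gamma_i(x-x_0)$. Then $\|p^jy\|\leq A\varepsilon=1/2p$ for $j<J_i$, so $\|p^{J_i}y\|=p^{J_i}\|y\|$. Since $\|p^{J_i}y\|\leq Ap^{J_i}\mu_i$, we get $\|y\|\leq A\mu_i$. Therefore every point within $1/2N$ of this part lies in
\[S=\{x:\|\gamma_i(x-x_0)\|\leq(A+1)\mu_i\text{ for all }i\}.\]

Choose $x\in\R/\Z$ and $u\in[0,1)^m$ uniformly and independently. The numbers
\[\gamma_i(x-x_0)+(\gamma_ie-k_i)\cdot u=\gamma_i(x-x_0+e\cdot u)-k_i\cdot u\]
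are independent and uniform modulo 1, because the integer matrix with rows $(\gamma_i,-k_i)$ is non-singular. If $x\in S$, then the $i$th of them is within $2A\mu_i$ of an integer for every $i$. So $S$ has measure at most $(4A)^{m+1}/N$. Hence the part has at most $(4A)^{m+1}$ points pairwise more than $1/N$ apart, and (b) follows.
\end{proof}

We can now remove the error in a sequence of steps, each with few jumps. For $b\geq0$ let $\nu_b=2^{2^b}$, and call $\{\nu_b,\ldots,\nu_{b+1}-1\}$ \emph{block} $b$.

\begin{prop}\label{ladder}
Let $n=9m+9$. There are functions $Z^\nu$ $(\nu\geq2)$ and $W^\nu_j$ $(\nu\geq1,\ j\in[n])$ from $\R^n$ to $\Z$, all zero for large $\nu$, such that:
\begin{enumerate}
\item[(a)] $1-Z^2=\sum_jD_jW_j^1$, and $Z^\nu-Z^{\nu+1}=\sum_jD_jW_j^\nu$ for $\nu\geq2$;
\item[(b)] $W_j^\nu$ has $r^{O(r)}$ discontinuities on each unit segment in direction $j$;
\item[(c)] as $\nu$ runs over a block, each point lies in the support of at most one $Z^\nu$, and each line in direction $j$ meets the support of at most nine $W_j^\nu$.
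\end{enumerate}
\end{prop}

\begin{proof}
Divide the coordinates into three groups, each consisting of $3m+2$ \emph{recording} coordinates and one \emph{clock}. Let $N_\nu=2^{m\nu}$. We define a sequence of selectors for each \emph{stage} $\nu\geq1$, and let $Z^\nu$ be the function given by Lemma \ref{bracket}.

At stage 1, all selectors have precision 32 and threshold $\frac14$. If $\nu\geq2$ and $N_\nu\geq t$, all selectors are constant with value $\alpha_*$, so $Z^\nu=0$. For any other $\nu$, in block $b$ say, apply Lemma \ref{hash} with $p=2^\nu$ and $A=4n$. In each group, assign the resulting functions $\varphi_l$ to the recording coordinates, and choose selectors as follows.
\begin{itemize}
\item Recording coordinate $l$ has precision $Q=1/\varepsilon=8n2^\nu$ and threshold $\frac18+\frac12\varphi_l(x_1+\cdots+x_n)$.
\item The clock has precision $Q'=16\nu_{b+1}$ and threshold $\frac18+4\nu/Q'$.
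\end{itemize}
Let $q$ and $q'$ be the corresponding integers from Lemma \ref{charts}. Both are at most $r^{O(r)}N_\nu$, since $Q'\leq16\nu^2$. If the selector of a recording coordinate $l$, or of a clock $l$, is not constant on $C(x)$, then respectively
\begin{align}
\big|\,\|qx_l\|-\tfrac18-\tfrac12\varphi_l(x_1+\cdots+x_n)\big|&\leq n\varepsilon,\label{rec}\\
\big|\,\|q'x_l\|-\tfrac18-4\nu/Q'\big|&\leq1/Q'.\label{clock}
\end{align}
For given $x_l$, at most one $\nu$ in the block satisfies \eqref{clock}. This proves the first half of (c).

We pass from stage $\nu$ to stage $\nu+1$ by changing one selector at a time, finishing each group before starting the next. Let $W_j^\nu$ be the sum of the $n$ functions $W_j$ given by Lemma \ref{bracket}(c). By Lemma \ref{bracket}(b) we have
\[1-Z^1=\sum_jD_j\Big(\theta_j(x_j)\prod_{l<j}\big(1-D\theta_l(x_l)\big)\Big),\]
and we add the functions in the large brackets to the $W_j^1$. They have $r^{O(r)}$ discontinuities per unit segment. Now (a) holds.

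Consider one change, in coordinate $k$, and one line in direction $j$. Each selector involved is constant or is given by the sign of a piecewise linear function. On any segment of length $1/N_\nu$ in direction $j$, this function has $r^{O(r)}$ pieces, so the selector has $r^{O(r)}$ discontinuities. The functions being selected also have $r^{O(r)}$ discontinuities in any interval of this length. Next, the selector for coordinate $l$ depends only on $x_l$ and $x_1+\cdots+x_n$, and this pair takes at most $m(n+1)^m$ values on $C(x)$. So along our line $W_j$ is determined by $r^{O(r)}$ functions of the kinds just described. Hence $W_j$ has $r^{O(r)}$ discontinuities on each segment of length $1/N_\nu$. For $\nu=1$ this proves (b).

For $\nu\geq2$, choose a group containing neither $j$ nor $k$. Its selectors all belong to stage $\nu$ or all belong to stage $\nu+1$, and its coordinates are constant on the line. If these selectors are constant then $W_j=0$. Otherwise, wherever $W_j\neq0$, the conditions \eqref{rec} and \eqref{clock} for that stage hold throughout the group. By \eqref{rec}, each $\varphi_l(x_1+\cdots+x_n)$ has oscillation at most $4n\varepsilon=A\varepsilon$ on the support of $W_j$ in the line. By Lemma \ref{hash}, the support in any unit segment is covered by $r^{O(r)}$ segments of length $1/N_\nu$. This proves (b). Finally, on a given line each of the three clocks can satisfy \eqref{clock}, for stage $\nu$ or $\nu+1$, for at most three values of $\nu$ in a block. This proves the second half of (c).
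\end{proof}

\section{Separating the scales}\label{scales}

Adding up the functions in Proposition \ref{ladder} gives a signed tiling, but one window may receive jumps from every block, and the number of blocks grows with $t$. We will use two more coordinates to make sure that each line is used by boundedly many blocks. For this we need approximate solutions, at all scales, whose errors have bounded overlap.

\begin{prop}\label{overlap}
For any $b_{\max}$ there are functions $\beta_1,\ldots,\beta_{b_{\max}}:\R\to\Z$ such that $\beta_b$ has $2^{O(m^2b^3)}$ discontinuities in each unit interval, and for each $x$ there are only $2^{O(m)}$ indices $b$ with $D\beta_b(x)\neq1$. The implied constants do not depend on $b_{\max}$.
\end{prop}

\begin{proof}
Put $M=6^{m+1}$, $K=(4m+2)M$ and $A=40(K+2)$, and let
\[R_k=A^k,\qquad H_k=R_{k+1}^{2m},\qquad\vartheta_k=H_k^{-k-1}.\]
Note that $\vartheta_k/\vartheta_{k+1}\geq H_k$. For each $b$, apply Lemma \ref{charts} with $Q=32mR_{b+1}$, obtaining $q_b\leq R_{b+1}^{2m+1}$ and functions $\alpha_{b,0}$, $\alpha_{b,1}$. Let $f_b:\R/\Z\to\{0,1\}$ start as the indicator function of $\|q_bx\|\leq\frac14$. We will perturb $f_b$, and then use it to choose between $\alpha_{b,0}$ and $\alpha_{b,1}$. We say that a function \emph{varies} on a set if it is not constant there.

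For $b\geq k$, let $y_{b,k}$ be the largest value of $\|v\cdot e\|$, for $v\in\Z^m$ with $|v|\leq R_{k+1}$, that does not exceed $\vartheta_b$. It may be zero. It is non-increasing in $b$ and non-decreasing in $k$. Put
\[V_{b,k}(j)=\{v\cdot e+u:\ v\in\Z^m,\ |v|\leq j,\ |u|\leq jy_{b,k}\}\subset\R/\Z.\]
For $k=b_{\max},\ldots,1$ in turn, we replace each $f_b$ with $b\geq k$ by a function $f_b\circ\pi$, where $\pi(x)\in x+V_{b,k}(R_{k+1}/4)$, so as to achieve the following:
\begin{center}
$(*_k)$\quad for each $x$, at most $K$ indices $b\geq k$ are such that $f_b$ varies on $x+V_{b,k}(R_k)$.
\end{center}
Fix $k$, and write $R=R_k$, $R'=R_{k+1}$, $H=H_k$, $y_b=y_{b,k}$ and $V_b=V_{b,k}$. By $(*_{k+1})$, which is vacuous at the start, for each $x$ at most $K+1$ indices $b\geq k$ are such that $f_b$ varies on $x+V_b(R')$. We must gain one.

\medskip\noindent\emph{Classes.} Divide the indices $b\geq k$ into classes according to the value of $y_b$. We claim that there are at most $2m+1$ classes. Let the values be $y^{(1)}>y^{(2)}>\cdots$, and let $b_i$ be the first index in the $i$th class. Then
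\[y^{(i)}>\vartheta_{b_{i+1}}\geq H\vartheta_{b_{i+2}}\geq Hy^{(i+2)}.\]
If there were $2m+2$ classes, then the sums $\sum_{i=0}^mc_iy^{(2i+1)}$, with integers $0\leq c_i<H$, would be $H^{m+1}$ distinct numbers in $[0,1)$. Each is congruent to some $v\cdot e$ with $|v|\leq(m+1)HR'$. This gives $H\leq(3(m+1)R')^m$, which is false.

\medskip\noindent\emph{Rounding maps.} Put $\rho=3(K+2)R$, so that $R+3\rho\leq R'/4$. Consider a class with at least two members, and write $y$ and $V$ for the common values of $y_b$ and $V_b$. We construct maps $\pi_0,\ldots,\pi_{K+1}$, with $\pi_a(x)\in x+V(3\rho)$, such that for each $x$ at most $2M$ of them vary on $x+V(R)$.

Let $b'$ be the first member of the class, and put $\ell=\vartheta_{b'}/5\rho$. Then $y\leq\vartheta_{b'+1}\leq\ell$, and
\begin{equation}\label{gap}
|v|\leq R'\ \text{ and }\ \|v\cdot e\|\leq5\rho\ell\quad\Longrightarrow\quad\|v\cdot e\|\leq y.
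\end{equation}
Define a metric on $\R/\Z$ by
\[\operatorname{dist}(x,z)=\min_{v\in\Z^m}\max\{|v|,\ \|x+v\cdot e-z\|/\ell\}.\]
Choose a maximal set of points at pairwise distance greater than $\rho$, call them \emph{centres}, and order them. There are at most $1/(\rho\ell)=5/\vartheta_{b'}$ centres. At most $M$ of them lie within distance $3\rho$ of any point, as we see by dividing $[-3\rho,3\rho]^{m+1}$ into cubes of side $\rho$.

Let $\rho_a=\rho+3aR<2\rho$. Given $x$, let $z_a(x)$ be the first centre within distance $\rho_a$ of $x$. Let $v_a(x)$ be the lexicographically first vector $v$ witnessing this, and let $u_a(x)\in[-2\rho\ell,2\rho\ell]$ be congruent to $x+v_a(x)\cdot e-z_a(x)$. Let $G_a=9Ry\,(a+(K+2)\Z)$, and define $\pi_a(x)$ by rounding $u_a(x)$ down to $G_a$ and adding $z_a(x)$. If $y=0$, we do not round. The spacing of $G_a$ is $3\rho y$, so $\pi_a(x)\in x+V(3\rho)$.

We claim that
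\begin{equation}\label{near}
x'\in x+V(R)\ \text{ and }\ z_{a'}(x')=z_a(x)\quad\Longrightarrow\quad|u_{a'}(x')-u_a(x)|\leq2Ry.
\end{equation}
Indeed, write $x'=x+v\cdot e+u$ with $|v|\leq R$ and $|u|\leq Ry$. The number $u_{a'}(x')-u_a(x)-u$ has absolute value at most $5\rho\ell<\frac12$, and is congruent to $(v+v_{a'}(x')-v_a(x))\cdot e$. By \eqref{gap} its absolute value is at most $y$, which proves \eqref{near}.

Now fix $x$. Every point of $x+V(R)$ is within distance $R$ of $x$. So $z_a$ is constant on this set unless $|\operatorname{dist}(x,z)-\rho_a|\leq R$ for some centre $z$, and this happens for at most $M$ values of $a$. Suppose that $z_a$ is constant on the set but $\pi_a$ is not. By \eqref{near}, $y>0$ and $u_a(x)$ is within $2Ry$ of $G_a$. Two such values of $a$ cannot have the same centre $z_a(x)$: by \eqref{near} again, their grids would come within $6Ry$ of each other, whereas they are at least $9Ry$ apart. So there are at most $M$ further values of $a$, as required.

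\medskip\noindent\emph{The perturbation.} If $b$ is alone in its class, leave $f_b$ unchanged. Otherwise replace it by $x\mapsto f_b(\pi_{a_b(x)}(x))$, using the maps for its class, where
\[a_b(x)=\big|\{b':\ k\leq b'<b,\ f_{b'}\text{ varies on }x+V_{b'}(R'/2)\}\big|\leq K+1\]
is computed from the old functions.

Suppose that $(*_k)$ fails at $x$, and take $K+1$ indices $b$ for which the new $f_b$ varies on $x+V_b(R)$. For each of them, the old $f_b$ varies on $x+V_b(R'/4)$. Hence they are precisely the indices for which the old $f_b$ varies on $x+V_b(R')$. If $x'\in x+V_b(R)$ and $k\leq b'<b$, then
\[x+V_{b'}(R'/4)\subset x'+V_{b'}(R'/2)\subset x+V_{b'}(R').\]
So for each of our indices $b$, the function $a_b$ is constant on $x+V_b(R)$, and equals the number of our indices below $b$. These constants are distinct. Unless $b$ is alone in its class, the corresponding map $\pi_a$ must vary on $x+V_b(R)$. Thus each class contains at most $2M$ of our indices, and $K+1\leq(2m+1)2M=K$. This contradiction proves $(*_k)$.

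\medskip\noindent\emph{Counting discontinuities.} Suppose that, before a step $k\leq b$, each of $f_1,\ldots,f_b$ has at most $J$ discontinuities on the circle. There are at most $H_b$ vectors $v$ with $|v|\leq R'$. The function $a_b$ can change only where some $x+v\cdot e\pm y_{b'}R'/2$ is a discontinuity of $f_{b'}$, which accounts for at most $2bH_bJ$ points. There are at most $5(K+2)H_b/\vartheta_b$ triples $(a,v,z)$. The functions $z_a$ and $v_a$ can change only where $\|x+v\cdot e-z\|=\rho_a\ell$, which accounts for two points per triple. Away from all these points the triple in use is locally constant. For a fixed triple, the new function is the old $f_b$ composed with a monotone map between arcs, so it has at most $2J$ discontinuities.

Altogether, a step multiplies $J$ by at most $\vartheta_b^{-3}$. Initially we may take $J=\vartheta_b^{-1}$, and only the steps $k\leq b$ affect $f_1,\ldots,f_b$. So the final $f_b$ has at most $\vartheta_b^{-3b-1}=2^{O(m^2b^3)}$ discontinuities.

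\medskip\noindent\emph{Conclusion.} Put $\beta_b(x)=\alpha_{b,f_b(x)}(x)$, which has $2^{O(m^2b^3)}$ discontinuities per unit interval. The final value $f_b(x)$ is the original value at some $x'=x+v\cdot e+u$, with $|v|\leq R_{b+1}/2$ and $|u|\leq R_{b+1}\vartheta_b$. By the choice of $Q$ and $\vartheta_b$, we have $\|q_b(x'-x)\|\leq\frac1{32}$. Lemma \ref{charts} then gives $D\alpha_{b,f_b(x)}(x)=1$. Hence $D\beta_b(x)=1$ whenever $f_b$ is constant on $x-E$. By $(*_1)$, this fails for at most $K$ indices $b$.
\end{proof}

We can now prove Theorem \ref{fewjumps}. Take the functions from Proposition \ref{ladder}, and those from Proposition \ref{overlap} with $b_{\max}$ sufficiently large, and restrict them to the lattice. Redefine $\beta_b=0$ for $-1\leq b<b_0$, where $b_0=O(m)$ is positive and so large that, for every $b\geq0$, the function $\beta_{b+1}-\beta_{b-1}$ has at most $2^{2^b}$ non-zero jumps in each window. It is still true that each point satisfies $D\beta_b\neq1$ for only $2^{O(m)}$ indices $b$.

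Block $b$ has at least $2^{2^b}$ members. By dealing out the non-zero jumps of $\beta_{b+1}-\beta_{b-1}$ cyclically, we can write this function as a sum of $\nu_{b+1}-\nu_b$ functions, each with at most one non-zero jump in each window.

Introduce two more coordinates $y_0$ and $y_1$, carrying functions $\theta_0^\nu$ and $\theta_1^\nu$ defined as follows. As $\nu$ goes from $\nu_b$ to $\nu_{b+1}$, the function $\theta_i^\nu$ with $i\equiv b\pmod2$ stays equal to $\beta_b$. Meanwhile $\theta_{1-i}^\nu$ goes from $\beta_{b-1}$ to $\beta_{b+1}$, by adding one of the above summands at each step. These rules agree where consecutive blocks meet. Let
\[F^\nu=Z^\nu(x)\big(1-D\theta_0^\nu(y_0)\big)\big(1-D\theta_1^\nu(y_1)\big).\]
Then $F^2=Z^2$, and $F^\nu=0$ for large $\nu$. For $\nu$ in block $b$ and $i\equiv b\pmod 2$, we have
\begin{align*}
F^\nu-F^{\nu+1}={}&\sum_{j=1}^nD_j\Big[W_j^\nu(x)\big(1-D\theta_{1-i}^\nu(y_{1-i})\big)\big(1-D\beta_b(y_i)\big)\Big]\\
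&+D_{y_{1-i}}\Big[Z^{\nu+1}(x)\big(\theta_{1-i}^{\nu+1}-\theta_{1-i}^\nu\big)(y_{1-i})\big(1-D\beta_b(y_i)\big)\Big].
\end{align*}
Summing over $\nu$, and adding the identity $1-Z^2=\sum_jD_jW_j^1$, we obtain a signed tiling in dimension $n+2=18r+11$.

It remains to count the jumps in a window. Every term from block $b$ contains the factor $1-D\beta_b(y_i)$, and none of these terms is in direction $y_i$. So any given line receives non-zero terms from only $2^{O(m)}$ blocks. By Proposition \ref{ladder}, one block contributes $r^{O(r)}$ non-zero jumps to a window in one of the first $n$ directions, and at most two to a window in direction $y_0$ or $y_1$. The terms $W_j^1$ contribute $r^{O(r)}$ more. The total is $r^{O(r)}$. This proves Theorem \ref{fewjumps}, and with it Theorem \ref{main}.

\section{Open problems}

We now know that $g/2+1\leq d(g)\leq C(g+1)\log(g+1)$, and it is natural to expect the lower bound to give the true order.

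\begin{question}
Is $d(g)=O(g)$?
\end{question}

Our proof loses a logarithm twice. Theorem \ref{absorb} uses $O(r\log r)$ coordinates to make the holes sparse enough for disjoint absorbers. Also, the load before we apply Lemma \ref{contract} is $r^{O(r)}$, rather than $2^{O(r)}$. A linear bound by this method would require improvements in both places.

For small $g$ our constants are poor. The results of \cite{cam} for a single gap of length at most 2 suggest the following:

\begin{question}
Does every tile with one gap tile $\Z^3$?
\end{question}

\end{document}
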